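# Computing a k-sparse DFT at the information-theoretic limit in near-linear time using heavily loaded alias codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A length-$n$ signal whose DFT has $k$ non-zero coefficients has $k$ continuous degrees of freedom. Prony's method reads $2k$ samples to find them, and the FFAST algorithm of Pawar and Ramchandran reads at least $2.44k$. Must a fast algorithm pay for not knowing where the coefficients lie? We show that it need not. For a uniformly random support, continuously distributed amplitudes, and any length with small prime factors, we compute the DFT exactly from $(1+\epsilon)k$ samples in $k(\epsilon^{-1}\log n)^{O(1)}$ operations. No linear measurement scheme can use fewer than $k$. For every length and every support, $k+1$ samples suffice in time polynomial in $n$.

We also reach the information-theoretic limit in Gaussian noise. At any fixed signal-to-noise ratio $s$ and dynamic range, we recover all but an $\epsilon$ fraction of the spectrum from $(1+\epsilon)k\ln(n/k)/\ln(1+s)$ samples in $k(\log n)^{O(1)}$ operations, and we prove a matching converse. Both fast algorithms alias many coefficients into each bin and decode their locations jointly, one digit at a time.

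## I. Introduction

Sparse Fourier algorithms compute a $k$-sparse DFT in time nearly linear in $k$. Pawar and Ramchandran [1] showed that subsampling turns this task into the decoding of a sparse-graph code. One of their aims was to determine the fundamental limits of the problem in both samples and computation. Their comparison with erasure codes exposes a gap. An erasure decoder knows where the unknowns are and needs about one equation for each. A sparse DFT decoder does not know, and in FFAST this doubles the number of samples. The same factor appears in Prony's method.

For random signals, information theory does not demand this factor: $k+1$ samples determine the spectrum almost surely. In noise the limit is the capacity of a Gaussian channel, with each sample conveying $\ln(1+s)$ of the roughly $k\ln(n/k)$ nats that specify the support. Exhaustive search can approach such limits. We show that near-linear-time algorithms can approach both.

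Our design reverses the usual aim of isolating coefficients. We place many of them in every bin, so that the bins have nearly equal loads and almost no observation is wasted. We then find the locations in a bin digit by digit. There are two regimes.

- **Noiseless.** Suitable observations of a bin satisfy a linear relation over a cyclotomic ring of small degree, which lattice reduction finds. A bin with $d$ coefficients gives up its amplitudes and first location digits after $d+1$ observations. Each further digit of all $d$ locations costs one observation in total.
- **Noisy.** The coefficients in a bin act as users of a Gaussian multiple-access channel. Their already decoded digits supply nearly independent known phases. These phases allow the next digits to be decoded at the sum capacity, although all users share one linear code.

The results have several limitations. The near-linear-time algorithms assume a random support, as in [1], and a length with small prime factors, such as a power of two. They are slower than FFAST by polylogarithmic factors of large degree. The noiseless algorithm uses exact arithmetic, and we claim no noise tolerance for it. The noisy algorithm recovers most of the support, rather than all of it.

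Section II fixes the models, Section III states the results, and Section IV discusses earlier work. Section V describes the front-end. Sections VI and VII analyze the two regimes, and Section VIII counts samples and operations.

## II. Problem formulation, notations and preliminaries

### A. Problem formulation

Write $e(\theta)=\exp(2\pi\imath\theta)$. The signal is
$$x[t]=\sum_{f\in S}X[f]\,e(ft/n),\qquad t\in\mathbb Z_n .$$
Unless stated otherwise, $S$ is a uniformly random $k$-subset of $\mathbb Z_n$. We use two models.

**Noiseless model.** Given $S$, the amplitudes $X[f]$ are independent. Each has modulus at most $n$ and a density on $\mathbb C$ bounded by $n$. The decoder need not know their distributions. Samples are exact.

**Gaussian model.** The amplitudes satisfy $a\le |X[f]|\le Aa$ and are otherwise arbitrary. They may depend on $S$. Each sample is corrupted by independent $\mathcal{CN}(0,\sigma^2)$ noise. The signal-to-noise ratio is $s=ka^2/\sigma^2$, and $a,A,\sigma$ are known.

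Complex arithmetic, real comparisons and operations on $O(\log n)$-bit integers have unit cost, and $e(1/n)$ is given. Longer integers are charged bit by bit. In particular, extracting $b$ bits of a number costs $O(b)$ operations.

| Notation | Description |
|---|---|
| $m$ | Number of samples read |
| $B$ | Number of bins, a divisor of $n$ |
| $n'=n/B$ | Number of possible locations in a bin |
| $r=k/B$ | Average load of a bin |
| $R$ | Largest load the bin decoder handles |

### B. Preliminaries

An integer is *$p$-smooth* if its prime factors are at most $p$. If $N$ is $p$-smooth and $1\le y\le N$, then $N$ has a divisor in $[y,py)$ and a divisor in $(y/p,y]$. To see this, multiply its prime factors together one at a time.

We use the following theorem, as well as Chernoff bounds, which also hold for sampling without replacement [23].

**Theorem II.1** (Lenstra, Lenstra and Lovász [19]). *Given a basis of an integer lattice of rank $N$, one can find in polynomial time a non-zero lattice vector at most $2^{(N-1)/2}$ times as long as the shortest one.*

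## III. Main results

**Theorem III.1** (Noiseless regime). *There is an absolute constant $C$ with the following property. Let $n$ be $p$-smooth, $0<\epsilon\le1$, and $Cp\epsilon^{-3}\ln^2n\le k\le n$. In the noiseless model, a deterministic algorithm computes $X$ with these guarantees:*

1. ***Sample complexity:*** *it reads at most $(1+\epsilon)k$ samples, at positions depending only on $n,k,\epsilon$.*
2. ***Computational complexity:*** *it uses at most $k(p\epsilon^{-1}\log n)^{C}$ operations.*
3. ***Probability of success:*** *its output is exactly $X$ with probability at least $1-1/n$.*

For example, let $n$ be a power of two and $k=n^{\beta}$ with fixed $0<\beta<1$. Then $k+k/\log n$ samples and $k(\log n)^{O(1)}$ operations suffice.

**Theorem III.2** (Every length and support). *Let $n\ge2$ and $k<n$. Fix any support of size at most $k$, with amplitudes as in the noiseless model. A deterministic algorithm computes $X$ from $x[0],\dots,x[k]$ in $n^{O(1)}$ operations, with probability at least $1-n^{-5}$.*

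**Theorem III.3** (Noisy regime). *Fix $p$, $A\ge1$, $s>0$ and $0<\epsilon\le1$. There is a constant $C$ with the following property. Let $n$ be $p$-smooth, $k\ge C$ and $n/k\ge C$. In the Gaussian model, a randomized non-adaptive algorithm has these guarantees:*

1. ***Sample complexity:***
$$m\le(1+\epsilon)\,\frac{k\ln(n/k)}{\ln(1+s)} .$$
2. ***Computational complexity:*** *it uses $O(k(\log n)^C)$ operations.*
3. ***Accuracy:*** *its output $\hat X$, with support $\hat S$, satisfies $\mathbb E|\hat S\triangle S|\le\epsilon k$ and $\mathbb E\|\hat X-X\|_2^2\le\epsilon ka^2$.*

The converse applies to arbitrary linear measurements and unlimited computation.

**Theorem III.4** (Converse). *Let a decoder observe $\Phi X$, where the $m\times n$ matrix $\Phi$ is chosen independently of $X$.*

*(a) In the noiseless model, if $m<k$, exact recovery has probability zero.*

*(b) Suppose the rows of $\Phi$ have squared norm at most $n$, as Fourier samples do, and independent $\mathcal{CN}(0,\sigma^2)$ noise is added to each measurement. Let the amplitudes have modulus $a$ and independent uniform phases. If $k\le n/2$, $0<\epsilon\le1$ and $\mathbb E|\hat S\triangle S|\le\epsilon k$, then*
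$$m\ge\frac{(1-\epsilon)k\ln(n/k)-k}{\ln(1+s)} .$$

Section VI proves Theorem III.2 and the correctness claim of Theorem III.1. Section VII does the same for Theorem III.3. The costs are counted in Section VIII, and the converse is proved in Appendix C.

## IV. Related work

**Noiseless recovery.** Prony's method [2] uses $2k$ samples, which is necessary if every $k$-sparse signal must be recovered. Forward-backward variants use about $3k/2$ for generic complex amplitudes [3]. That $k+1$ measurements identify a generic signal is classical; see [4] and, for the general theory, [5]. Spatial coupling attains $k+o(n)$ measurements efficiently, using specially designed Gaussian matrices when $k$ is proportional to $n$ [6].

FFAST [1] uses between $2.44k$ and $3.74k$ samples for $k\le n^{0.99}$, in $O(k\log k)$ time. Our aliasing front-end comes from [1] and from Ghazi et al. [7], who also apply Prony-type decoding inside bins. We know of no earlier near-linear-time algorithm that uses $(1+o(1))k$ Fourier samples when $k=n^\beta$.

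**Noisy recovery.** Hassanieh et al. [8] and Kapralov [9] give near-linear-time algorithms for worst-case signals, the latter with $O(k\log n)$ samples. R-FFAST [10] treats random supports in Gaussian noise. Recent work includes non-adaptive transforms in every dimension [11] and sharper restricted isometry bounds for random Fourier samples [12]. These works determine orders of growth, and most of them allow more general signals than we do. They do not attain the Shannon limit.

The threshold in Theorem III.3 is known to be the information-theoretic threshold for independent Gaussian measurements, in suitable parameter ranges [13], [14]. For those measurements there is evidence that efficient algorithms cannot reach it at high signal-to-noise ratio [15]. Theorem III.3 reaches it in near-linear time while only sampling the signal.

**Techniques.** The multiple-access view of support recovery appears in [16]. Searching exhaustively over short pieces follows Forney's concatenation [17]. Splitting an index into pieces is also the basis of coded compressed sensing [18]. Determining an exponent one prime at a time is the idea of Pohlig and Hellman [22].

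Our lattice analysis follows the Lagarias-Odlyzko method as analyzed by Frieze [20]. Gamarnik, Kızıldağ and Zadik [21] use that method for regression with coefficients from a discrete set. Here the amplitudes are continuous, and the discreteness comes from the Fourier matrix.

## V. Computing the DFT by decoding heavily loaded bins

### A. Front-end

Let $B$ divide $n$. For a *shift* $\tau$, read the $B$ samples $x[\tau+\ell n']$, $0\le\ell<B$. One length-$B$ FFT gives, for every bin $0\le b<B$,
$$Z_b(\tau)=\frac{e(-b\tau/n)}{B}\sum_{\ell=0}^{B-1}x[\tau+\ell n']\,e(-b\ell/B)=\sum_{g:\ b+Bg\in S}X[b+Bg]\,e(g\tau/n').$$

Fix a bin. Write $d$ for its load, $g_1,\dots,g_d\in\mathbb Z_{n'}$ for its locations, and $c_1,\dots,c_d$ for its amplitudes. For any divisor $Q$ of $n'$,
$$Z_b(un'/Q)=\sum_{j=1}^d c_j\,e(g_ju/Q).\tag{1}$$
This observation depends only on the residues $g_j \bmod Q$. We learn the locations along a chain $Q_0\mid Q_1\mid\dots\mid Q_I=n'$.

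Given the loads, the location sets of different bins are independent uniformly random subsets of $\mathbb Z_{n'}$. In the Gaussian model, $Z_b(\tau)$ carries $\mathcal{CN}(0,\sigma^2/B)$ noise, independently for shifts that are distinct modulo $n'$.

### B. An example

Let $n'=8$ and $Q_0=4$. Suppose a bin holds two coefficients with residues $0$ and $1$ modulo $4$. The observations in (1) are $y_u=c_1+c_2\imath^u$. Whatever the amplitudes are,
$$y_2-(1+\imath)y_1+\imath y_0=0 .$$
The coefficients of this relation are those of $(z-1)(z-\imath)$, and they are small Gaussian integers. For random amplitudes, it is essentially the only such relation among $y_0,y_1,y_2$. Finding it reveals both residues, and a linear system then gives $c_1,c_2$.

The single observation $Z_b(1)=\pm c_1\pm c_2\,e(1/8)$ now reveals the remaining bit of both locations. With $d$ coefficients, the same procedure uses at most $d+1+\log_2n$ observations. The overhead is negligible once $d\gg\log n$.

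## VI. Construction and performance analysis for the noiseless regime

### A. Decoding with integer relations

Let $\zeta=e(1/P)$. Let $c_1,\dots,c_d$, with $d\le n$, be independent amplitudes as in the noiseless model. Consider numbers
$$\alpha_i=\sum_{j=1}^d c_jw_j\gamma_{ij},\qquad 1\le i\le N,$$
where the $w_j$ are fixed and have modulus one, and each $\gamma_{ij}$ is fixed and equals zero or a power of $\zeta$. Call $v\in\mathbb Z^N$ a *formal relation* if $\sum_iv_i\gamma_{ij}=0$ for every $j$.

**Lemma VI.1.** *Suppose a non-zero formal relation of Euclidean norm at most $H$ exists. Given $\alpha_1,\dots,\alpha_N,P,H,n$, a deterministic algorithm returns a non-zero formal relation with probability at least $1-n^{-5}$. It uses $\mathrm{poly}(N,P,\log H,\log n)$ operations.*

*Proof.* See Appendix A. ∎

**Lemma VI.2** (Amplitudes and first digits). *Let $a_1,\dots,a_d\in\mathbb Z_P$ be fixed and distinct, with $d\le R$. From*
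$$y_u=\sum_jc_j\zeta^{a_ju},\qquad 0\le u\le R,$$
*one can compute all pairs $(a_j,c_j)$ in $\mathrm{poly}(R,P,\log n)$ operations, with probability at least $1-n^{-5}$.*

*Proof.* Apply Lemma VI.1 to the numbers $\zeta^ly_u$, with $0\le u\le R$ and $0\le l<\varphi(P)$, where $\varphi$ is Euler's function. Associate to an integer vector $v$ the polynomial
$$\Lambda_v(z)=\sum_{u=0}^R\Big(\sum_lv_{u,l}\zeta^l\Big)z^u .$$
These powers $\zeta^l$ form a basis of $\mathbb Z[\zeta]$, so $\Lambda_v\ne0$ whenever $v\ne0$. The vector $v$ is a formal relation exactly when $\Lambda_v(\zeta^{a_j})=0$ for all $j$.

One such polynomial is $\prod_j(z-\zeta^{a_j})$. Its expansion has at most $2^R$ terms of the form $\pm\zeta^hz^u$, with $0\le h<P$. The $P$-th cyclotomic polynomial has coefficient $\ell_1$-norm at most $2^P$. Multiplication by $\zeta$ therefore increases the $\ell_1$-norm of a coordinate vector by a factor of at most $2^P$. So we may take $H=2^{R+P^2}$.

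The returned polynomial is non-zero and has degree at most $R$. Testing all powers of $\zeta$ gives at most $R$ roots, among them every $\zeta^{a_j}$. The Vandermonde system on these roots has a unique solution. Its non-zero entries are the $c_j$. ∎

*Proof of Theorem III.2.* Apply Lemma VI.2 with $P=n$, $R=k$ and $y_u=x[u]$. ∎

**Lemma VI.3** (One observation per digit). *Let $q$ be prime and $\zeta=e(1/q)$. Fix digits $a_j\in\mathbb Z_q$ and numbers $w_j$ of modulus one. Given the $c_j$, the $w_j$ and*
$$y=\sum_jc_jw_j\zeta^{a_j},$$
*one can compute all the digits in $\mathrm{poly}(d,q,\log n)$ operations, with probability at least $1-n^{-5}$.*

*Proof.* Apply Lemma VI.1 to $y$ and the numbers $c_jw_j\zeta^l$, $0\le l\le q-2$. A vector $(v_0,(v_{j,l}))$ is a formal relation exactly when
$$v_0\zeta^{a_j}+\sum_lv_{j,l}\zeta^l=0\quad\text{for every }j .$$
There is one with $v_0=-1$ and norm at most $1+dq$. Every non-zero formal relation has $v_0\ne0$, because $1,\dots,\zeta^{q-2}$ are linearly independent over $\mathbb Q$. It therefore determines each $\zeta^{a_j}$. ∎

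### B. Front-end parameters

Put $\delta=\epsilon/14$ and $\lambda=\ln n$. Choose the following divisors.

- Choose $B\mid n$ with $30\lambda/\delta^2\le r<30p\lambda/\delta^2$, and put $R=\lfloor(1+\delta)r\rfloor$.
- Choose $P\mid n'$ in $[R^2/\delta,\ pR^2/\delta)$. If $n'<R^2/\delta$, take $P=n'$.
- Choose $D\mid B$ in $[10\lambda/\delta,\ 10p\lambda/\delta)$. The lower bound on $k$ in Theorem III.1 makes this possible.

Fix a chain $P=Q_0\mid Q_1\mid\dots\mid Q_I=n'$ with prime ratios $q_i=Q_i/Q_{i-1}$.

The *main stage* has $B$ bins. It uses the shifts $un'/P$ for $0\le u\le R$ and $n'/Q_i$ for $1\le i\le I$.

The *correction stage* has $B'=B/D$ bins, each the union of $D$ main bins. It uses the shifts $0,1,\dots,2T-1$, where $T=\lceil4\delta DR\rceil$.

### C. Back-end decoder

1. In each main bin, apply Lemma VI.2 to obtain the amplitudes and the locations modulo $P$.
2. For $i=1,\dots,I$, let $h_j$ be the residue already found modulo $Q_{i-1}$. Writing $g_j\equiv h_j+a_jQ_{i-1}\pmod{Q_i}$ gives
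$$Z_b(n'/Q_i)=\sum_jc_j\,e(h_j/Q_i)\,e(a_j/q_i).$$
Find the digits $a_j$ by Lemma VI.3.
3. In each correction bin, subtract the terms returned by its main bins. Decode the remainder by Prony's method and add it to the output.

If a step in a main bin is undefined, or produces an amplitude of modulus greater than $n$, that bin returns nothing. Thus each main bin stays within its time bound and returns at most $R$ terms.

Step 3 is standard, but we specify its root finding. Put $n''=n/B'$. From $2T$ consecutive values of a sum of at most $T$ exponentials, linear algebra gives the polynomial $\Lambda(z)=\prod_g(z-e(g/n''))$, where $g$ ranges over their locations. For $Q\mid n''$, some location is congruent to $h$ modulo $Q$ exactly when $\Lambda$ has a common factor with
$$z^{n''/Q}-e(h/Q).$$
Repeated squaring modulo $\Lambda$ and a gcd computation decide this. Follow a chain of divisors of $n''$ with prime ratios. At most $T$ residues survive at each step, and each has at most $p$ extensions. This finds the locations in $\mathrm{poly}(T,p,\log n)$ operations. A Vandermonde system gives the amplitudes.

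### D. Probability of success

**Loads.** A given main bin has load greater than $R$ with probability at most $e^{-\delta^2r/3}\le n^{-10}$. Condition on the loads, and assume that none exceeds $R$.

**Collisions.** Call a main bin *bad* if two of its locations agree modulo $P$. If $P=n'$, no bin is bad. Otherwise bins are bad independently, each with probability at most $\binom R2/P\le\delta/2$. A given correction bin therefore contains at least $2\delta D$ bad bins with probability at most
$$(e/4)^{2\delta D}\le n^{-7}.$$

**Lattice steps.** Now condition on the whole support. In each bin that is not bad, consider the calls to Lemmas VI.2 and VI.3 with their correct inputs. The residues and the numbers $w_j$ in these calls depend only on the support. There are at most $n^2$ calls, so all succeed except with probability $n^{-3}$. By induction along the chain, the decoder then makes exactly these calls and decodes each such bin correctly.

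**Correction.** A bad bin leaves at most $2R$ terms in the remainder: at most $R$ true terms and at most $R$ returned terms. Each correction bin thus has at most $4\delta DR\le T$ terms, and Step 3 recovers them exactly.

The total failure probability is at most $n^{-9}+n^{-6}+n^{-3}\le1/n$. This proves item 3 of Theorem III.1.

## VII. Construction and performance analysis for the noisy regime

### A. Front-end parameters

Let $0<\delta\le1$ be a small multiple of $\epsilon$, depending on $A$. We will choose a large constant $r_0\ge1/\delta$, and then a large constant $C_1\ge3$. In this section, $o(1)$ refers to $n'\to\infty$ with these constants fixed.

Choose $B\mid n$ with $r_0\le r<pr_0$, and put $R=\lfloor(1+\delta)r\rfloor$. Then $r\le R\le2r$. Put $P_*=(\ln n')^{C_1}$. For large $n'$, choose a chain $Q_0\mid\dots\mid Q_I=n'$ with
$$\sqrt{\ln n'}\le Q_0<p\sqrt{\ln n'},\qquad P_*\le P_i:=Q_i/Q_{i-1}<pP_*^2 .$$
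To obtain it, remove factors in $[P_*,pP_*)$ from $n'/Q_0$ until the remaining factor is less than $pP_*^2$.

Level $0$ uses all $Q_0$ multiples of $n'/Q_0$ as shifts. Level $i\ge1$ uses
$$L_i=\left\lceil\frac{(1+\delta)R\ln P_i}{\ln(1+s)}\right\rceil\tag{2}$$
shifts $un'/Q_i$, with the $u$ independent and uniform in $\mathbb Z_{Q_i}$.

There are $O(\ln n')$ shifts, so two coincide with probability $O((\ln n')^2/Q_1)=o(1)$. We may therefore analyze the experiment in which every shift has fresh noise, at a cost of $o(1)$ in each bin's failure probability.

Divide all observations by $\sigma/\sqrt B$. The noise is then $\mathcal{CN}(0,1)$, and the amplitudes satisfy
$$s/r\le|c_j|^2\le A^2s/r .\tag{3}$$

### B. Back-end decoder

In each bin, take the normalized length-$Q_0$ DFT of the level-$0$ observations. Keep the entries of modulus at least $\frac12\sqrt{s/r}$. If there are more than $R$, return nothing. Otherwise their positions estimate $g_j\bmod Q_0$, and their values $\hat c_j$ estimate $c_j$.

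At level $i$, try every extension $(g_j')$ of the current residues from modulus $Q_{i-1}$ to modulus $Q_i$. Keep one that minimizes
$$\sum_u\Big|Z_b(un'/Q_i)-\sum_j\hat c_j\,e(g_j'u/Q_i)\Big|^2 .$$
At the end, undo the normalization and project each amplitude onto the disc of radius $Aa$.

### C. Regular bins

Choose $K\to\infty$ so slowly that $(2K+1)^RK=o(Q_0)$. Call a bin *regular* if $d\le R$ and
$$\sum_jh_jg_j\not\equiv0\pmod{Q_0}\quad\text{for all non-zero }h\in\mathbb Z^d\text{ with }\|h\|_\infty\le K .\tag{4}$$
For independent uniform locations, each congruence has probability at most $K/Q_0$. Requiring the locations to be distinct changes probabilities by at most $R^2/n'$. Hence a bin of load at most $R$ is regular with probability $1-o(1)$.

In a regular bin the residues modulo $Q_0$ are distinct. Each level-$0$ DFT entry has noise variance $1/Q_0$. Except with probability $Q_0e^{-\sqrt{Q_0}}=o(1)$, level $0$ therefore finds the correct residues and gives
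$$|\hat c_j-c_j|\le Q_0^{-1/4}\quad\text{for all }j .\tag{5}$$

### D. One level of decoding

Fix a regular bin and a level $i$. Write $Q=Q_i$, $P=P_i$ and $L=L_i$. Suppose the decoder is given the correct residues modulo $Q_{i-1}$. A wrong extension has the form $g_j+\Delta_jQ_{i-1}$, with $\Delta\in\mathbb Z_P^d\setminus\{0\}$.

For one observation, with random $u$ and noise $z$, put
$$\xi_j=e(g_ju/Q),\qquad \rho_j=e(\Delta_ju/P),\qquad W=\sum_jc_j\xi_j(1-\rho_j).$$
The log-likelihood ratio of the wrong extension to the true one is
$$D_\Delta=|z|^2-|z+W|^2 .$$

All users share the same $u$, so the phases $\rho_j$ can be strongly dependent. We handle this by sorting errors into three types, using constants $\gamma,\gamma',M$.

- **Type I:** $\Delta$ has at most $\gamma r$ non-zero entries. Let $J$ be its support, and set $M_\Delta=\infty$.
- **Type II:** $\Delta$ is not of type I and takes at least $\gamma'r$ distinct non-zero values. Let $J$ contain one index for each such value, and set $M_\Delta=M$.
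- **Type III:** all remaining $\Delta$.

For types I and II, define
$$V=\sum_{j\in J}|c_j|^2,\qquad U=\sum_{j\in J}c_j\xi_j,\qquad \Gamma=\frac{\min(|z+U|^2,M_\Delta)}{1+V}-|z|^2 .$$
The variable $\Gamma$ depends on $\Delta$ only through $J$ and $M_\Delta$. It measures how typical the true transmission is.

**Lemma VII.1.** *Let $\eta=\delta/8$. There are positive constants $\gamma,\gamma',c,M,r_0$, depending only on $\delta,s,A$, with $\gamma'\le c/(2\ln(1+s))$, such that the following holds for large $n'$. For types I and II,*
$$\mathbb E\,\Gamma\ge-\tfrac\eta2\ln(1+V),\qquad \mathbb E\,e^{D_\Delta+\Gamma}\le(1+V)^{-1+\eta}.$$
*For type III, $\mathbb E\,e^{D_\Delta/2}\le e^{-c}$. The constant $r_0$ may be increased freely.*

*Proof.* See Appendix B. ∎

**Lemma VII.2.** *There is $c_0>0$, independent of $C_1$, such that for large $n'$ and any estimates satisfying (5), the level is decoded incorrectly with probability at most $P^{-c_0}$.*

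*Proof.* All sums below run over the $L$ observations. Let $\mathcal E$ be the event that $\sum|z|^2\le2L$ and that
$$\sum\Gamma\ge-\eta L\ln(1+V)$$
for every pair $(J,M_\Delta)$ that occurs. There are at most $2^{R+1}$ such pairs.

The variables $\Gamma$ are sub-exponential with bounded parameters, and $V\ge s/r$. By Lemma VII.1 and Bernstein's inequality, $\Pr(\mathcal E^c)=O(e^{-c'L})$ for a constant $c'>0$.

Replacing $\hat c$ by $c$ changes every candidate signal by at most $RQ_0^{-1/4}$ per observation. On $\mathcal E$, it therefore changes every candidate's objective by $o(L)$. If the decoder selects $\Delta$ and $\mathcal E$ holds, then
$$\sum D_\Delta\ge-\theta L\tag{6}$$
for a deterministic $\theta=o(1)$.

*Types I and II.* By Markov's inequality and Lemma VII.1, the probability that both $\mathcal E$ and (6) hold is at most
$$e^{\theta L}(1+V)^{-(1-2\eta)L}.$$
By (3), the concavity of the logarithm, and $|J|\le R$, $r\le R$,
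$$\ln(1+V)\ge\ln(1+|J|s/r)\ge\frac{|J|}{R}\ln(1+s).$$
Also $(1-2\eta)(1+\delta)\ge1+\delta/2$. So (2) bounds the probability by $e^{\theta L}P^{-(1+\delta/2)|J|}$.

In each of the two types, at most $(R+1)^RP^j$ vectors $\Delta$ have $|J|=j$. Summing over $j\ge1$ gives $O(e^{\theta L}P^{-\delta/2})$.

*Type III.* There are $O(P^{\gamma'r})$ such vectors. Each satisfies (6) with probability at most $e^{\theta L/2-cL}$. By (2) and the bound on $\gamma'$, we have $P^{\gamma'r}\le e^{cL/2}$. Their total contribution is $O(e^{\theta L/2-cL/2})$.

Finally, $L=\Theta(\ln P)$ with constants independent of $C_1$, and $P\to\infty$. The lemma follows. ∎

### E. Accuracy

Choose $C_1\ge2/c_0$. There are at most $\ln n'$ levels, and each fails with probability at most $(\ln n')^{-2}$ when given correct earlier digits. Hence a bin of load at most $R$ is decoded correctly with probability $1-o(1)$.

It remains to treat overloaded bins. Given one element of $S$, the number of other elements in its bin is hypergeometric, with mean and variance at most $r$. By Chebyshev's inequality, its bin is overloaded with probability at most $r/(\delta r-1)^2$. This is at most $\delta$ when $r_0$ is large.

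A failed bin of load $d$ contributes at most $d+R$ elements to $\hat S\triangle S$, and $d+R\le2d$ if it is overloaded. Therefore
$$\mathbb E|\hat S\triangle S|\le2\delta k+o(1)\cdot2RB=(2\delta+o(1))k .$$

A failed bin contributes at most $2A^2a^2(d+R)$ to the squared error. In a correctly decoded bin, (5) gives squared error $o(a^2)$ per coefficient in the original units. Thus
$$\mathbb E\|\hat X-X\|_2^2\le(4A^2\delta+o(1))ka^2 .$$
Taking $\delta$ small and $n/k$ large proves item 3 of Theorem III.3.

## VIII. Sample and computational complexity

**Noiseless regime.** The two stages read at most
$$B(R+1+\log_2n)+2TB'\le BR+8\delta BR+B(3+\log_2n)$$
samples. We have $BR\le(1+\delta)k$ and $B(3+\log_2n)\le\delta k$. The total is therefore at most $(1+14\delta)k=(1+\epsilon)k$.

The parameters $R,P,D,T$ are all polynomial in $p\epsilon^{-1}\log n$. Each shift costs one FFT of length at most $k$, together with the phase factors. Each of the at most $2k$ bins costs a polynomial in these parameters and $\log n$, including the subtraction in Step 3. This completes the proof of Theorem III.1. The lattice steps extract only $(p\epsilon^{-1}\log n)^{O(1)}$ bits from each of their inputs.

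**Noisy regime.** We have $\sum_i\ln P_i\le\ln n'$, and both $Q_0$ and $I$ are $o(\ln n')$. Also $\ln n'=\ln(n/k)+O(1)$. Hence
$$m\le B\Big(Q_0+\sum_iL_i\Big)\le\big((1+\delta)^2+o(1)\big)\frac{k\ln(n/k)}{\ln(1+s)} .$$
The front-end performs $O(\log n)$ FFTs of length $B$. At each level, a bin tests at most $(pP_*^2)^R=(\log n)^{O(1)}$ extensions. This completes the proof of Theorem III.3.

## IX. Conclusion

For random supports and smooth lengths, near-linear running time is compatible with the optimal number of Fourier samples, to first order. Without noise, the locations cost only $o(k)$ samples beyond those needed for the amplitudes. At a fixed signal-to-noise ratio, they can be learned at the capacity of the Gaussian channel.

Three questions remain open. The first is whether near-linear time is possible at these limits for prime lengths or worst-case supports. The second is whether the noiseless limit can be reached in $O(k\log k)$ time. The third is the optimal fast algorithm when the signal-to-noise ratio is polynomial in $n$, a range that neither of our decoders covers.

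## Appendix

### A. Proof of Lemma VI.1

We may assume that $H\ge1$ is an integer. Put
$$G=2^NH,\qquad F=4n^3(3NG)^{N+P+1}.$$
Round each $F\alpha_i$ to a Gaussian integer $\beta_i$, so that $|\beta_i-F\alpha_i|\le1$. Since $|\alpha_i|\le n^2$, these integers have $\mathrm{poly}(N,P,\log H,\log n)$ bits. Apply Theorem II.1 to the rank-$N$ lattice
$$\Big\{\Big(v,\ \mathrm{Re}\sum_iv_i\beta_i,\ \mathrm{Im}\sum_iv_i\beta_i\Big):v\in\mathbb Z^N\Big\}.$$

A formal relation satisfies $\sum_iv_i\alpha_i=0$. One of norm at most $H$ therefore gives a lattice vector of length at most $\sqrt{N+1}\,H$. The algorithm thus returns some $v\ne0$ whose lattice vector has length at most $G$. In particular,
$$\|v\|_2\le G,\qquad\Big|\sum_iv_i\alpha_i\Big|\le\frac{2NG}{F}.\tag{7}$$

Fix an integer vector $v$ with $\|v\|_2\le G$ that is not a formal relation. For some $j$, the number $\kappa=\sum_iv_i\gamma_{ij}$ is a non-zero algebraic integer. It has degree at most $P$, and its conjugates have modulus at most $NG$. Its norm is a non-zero integer, so $|\kappa|\ge(NG)^{-P}$.

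Condition on all amplitudes except $c_j$. Then (7) confines $c_j$ to a disc of radius at most $2(NG)^{P+1}/F$. This has probability at most $4\pi n(NG)^{2P+2}/F^2$.

There are at most $(3G)^N$ choices of $v$. By the choice of $F$, the union bound is at most $n^{-5}$. Outside this event, the returned vector is a formal relation. ∎

### B. Proof of Lemma VII.1

We first work in an *ideal model*, in which the $\xi_j$ are independent uniform phases, independent of $u$ and $z$. There we prove the stronger bounds
$$\mathbb E\Gamma\ge-\tfrac\eta4\ln(1+V),\qquad \mathbb Ee^{D_\Delta+\Gamma}\le(1+V)^{-1+\eta/2},\qquad \mathbb Ee^{D_\Delta/2}\le e^{-2c},\tag{8}$$
for the respective types. The constants are chosen in the order $\gamma,c,\gamma',M,r_0$.

For fixed coefficients $b_j$, expanding the power gives
$$\mathbb E\Big|\sum_jb_j\xi_j\Big|^{2h}\le h!\Big(\sum_j|b_j|^2\Big)^h .\tag{9}$$
By (3), $\sum_j|c_j|^2\le2A^2s$. For types I and II, put $U'=U-W$. Then
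$$e^{D_\Delta+\Gamma}=\exp\Big(-|z+U-U'|^2+\frac{\min(|z+U|^2,M_\Delta)}{1+V}\Big).\tag{10}$$

**Type I.** Here $\mathbb E\Gamma=0$, $V\le\gamma A^2s$, and $U'=\sum_{j\in J}c_j\xi_j\rho_j$. Put $\alpha=(1+V)/(1+2V)$. Integrating (10) over $z$ gives $\alpha e^{Y}$, where
$$Y=\alpha|U+U'|^2-|U|^2-|U'|^2 .$$

Both $U$ and $U'$ have second moment $V$. They are uncorrelated, since $\mathbb E\rho_j=0$ for $j\in J$. Hence $\mathbb EY=2V(\alpha-1)\le0$.

Also $|Y|\le|U|^2+|U'|^2$. For $V\le1/4$, convexity and (9) give $\mathbb E[Y^2e^{|Y|}]=O(V^2)$. Since $e^Y\le1+Y+Y^2e^{|Y|}$,
$$\mathbb Ee^{D_\Delta+\Gamma}\le\alpha\big(1+O(V^2)\big)=\frac{1+O(V^2)}{1+V},$$
with absolute constants. A sufficiently small $\gamma$ gives (8).

**Type III.** Integrating over $z$ gives
$$\mathbb Ee^{D_\Delta/2}=\mathbb Ee^{-|W|^2/4}.$$
More than $\gamma r$ entries of $\Delta$ are non-zero, so $\mathbb E|W|^2\ge2\gamma s$. Conditioning on $u$ and using (9) gives $\mathbb E|W|^4\le2(8A^2s)^2$.

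By the Paley-Zygmund inequality, $|W|^2\ge\gamma s$ with probability bounded below in terms of $\gamma,s,A$. This gives (8) for some $c=c(\gamma,s,A)>0$. Set $\gamma'=\min\{1,\ c/(2\ln(1+s))\}$.

**Type II.** Now $\gamma's\le V\le2A^2s$. Since $\mathbb E|z+U|^4\le2(1+V)^2$, we have
$$\mathbb E\Gamma\ge-2(1+V)/M .$$
A sufficiently large $M$ gives the first bound in (8).

With this $M$, the expression (10) is a bounded Lipschitz function of $(z,U,U')$, with constants independent of $r$. Given $u$, the pair $(U,U')$ is a sum of at most $2r$ independent, circularly symmetric vectors of length $O(r^{-1/2})$. Its covariance is bounded.

The Lindeberg central limit theorem therefore lets us replace $(U,U')$ by a circular Gaussian pair with the same conditional covariance. The expectation of (10) changes by an amount tending to zero as $r\to\infty$. This convergence is uniform: a sequence of violations would have a subsequence with convergent covariances, to which the theorem applies.

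The conditional cross-covariance is
$$\kappa(u)=\mathbb E[U'\overline U\mid u]=\sum_{j\in J}|c_j|^2\rho_j .$$
The values $\Delta_j$, $j\in J$, are distinct, so these characters $\rho_j$ are orthogonal. Hence
$$\mathbb E|\kappa(u)|^2=\sum_{j\in J}|c_j|^4=O(1/r).$$
Gaussian expectations of the function (10) are uniformly continuous in the covariance on bounded sets. With another vanishing error, we may therefore take $U$ and $U'$ to be independent.

Then $y=z+U$ is $\mathcal{CN}(0,1+V)$ and independent of $U'$. Removing the truncation only increases (10), so its expectation is at most
$$\mathbb E\int_{\mathbb C}\frac{e^{-|y|^2/(1+V)}}{\pi(1+V)}\;e^{-|y-U'|^2+|y|^2/(1+V)}\,dy=\frac1{1+V}.$$
Because $V$ lies in a fixed compact subset of $(0,\infty)$, (8) holds for all $r\ge r_0$ once $r_0$ is large.

**Transfer to the actual phases.** Now fix $r_0$, so that $R$ is bounded. Replace $u$ by $u+vQ/Q_0$, with $v$ independent and uniform in $\mathbb Z_{Q_0}$. This preserves the distribution of $u$. It leaves each $\rho_j$ unchanged, because $P$ divides $Q/Q_0$. It multiplies $\xi_j$ by $e(g_jv/Q_0)$.

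By (4), averaging over $v$ annihilates every non-constant monomial $\prod_j\xi_j^{h_j}$ with $\|h\|_\infty\le K$, exactly as in the ideal model.

After integration over $z$, each quantity in (8) is a continuous function of $(c,\xi,\rho)$ on a compact set. Only finitely many such functions occur, one for each quantity and each choice of $d$, $J$ and type. They can be approximated uniformly by trigonometric polynomials in $\xi$ whose coefficients depend on $(c,\rho)$. Since $K\to\infty$, the actual and ideal expectations differ by $o(1)$, uniformly over regular bins, levels and $\Delta$.

Finally, $V\ge s/(pr_0)$. The slack between (8) and the bounds of the lemma is thus bounded below by a positive constant, and it absorbs this error. ∎

### C. Proof of Theorem III.4

We may condition on $\Phi$ and on the decoder's random choices.

(a) Fix $S$. The restriction of $\Phi$ to the columns in $S$ has a non-trivial kernel. On each coset of this kernel, the decoder is correct for at most one amplitude vector. By Fubini's theorem, the correctly decoded vectors have Lebesgue measure zero. The amplitudes have a joint density, so the success probability is zero.

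(b) The coordinates of $X$ are uncorrelated and have variance $ka^2/n$. Each noiseless measurement thus has second moment at most $ka^2$. The Gaussian channel bound gives
$$I(S;\hat S)\le m\ln(1+s).$$
On the other hand, $H(S)\ge k\ln(n/k)$. Let $h$ be the binary entropy function in nats. Subadditivity and concavity of entropy give
$$H(S\mid\hat S)\le H(S\triangle\hat S)\le nh(\epsilon k/n)\le\epsilon k\ln\frac{en}{\epsilon k}\le\epsilon k\ln(n/k)+k .$$
Subtracting proves the claim. ∎

## References

[1] S. Pawar and K. Ramchandran, "A FFAST framework for computing a k-sparse DFT in O(k log k) time using sparse-graph alias codes," arXiv:1305.0870.

[2] G. de Prony, "Essai expérimental et analytique," *J. École Polytechnique*, 1795.

[3] S. U. Pillai and B. H. Kwon, "Forward/backward spatial smoothing techniques for coherent signal identification," *IEEE Trans. Acoust., Speech, Signal Process.*, 1989.

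[4] P. Feng and Y. Bresler, "Spectrum-blind minimum-rate sampling and reconstruction of multiband signals," *ICASSP*, 1996.

[5] Y. Wu and S. Verdú, "Rényi information dimension: Fundamental limits of almost lossless analog compression," *IEEE Trans. Inf. Theory*, 2010.

[6] D. Donoho, A. Javanmard and A. Montanari, "Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing," *IEEE Trans. Inf. Theory*, 2013.

[7] B. Ghazi, H. Hassanieh, P. Indyk, D. Katabi, E. Price and L. Shi, "Sample-optimal average-case sparse Fourier transform in two dimensions," *Allerton*, 2013.

[8] H. Hassanieh, P. Indyk, D. Katabi and E. Price, "Nearly optimal sparse Fourier transform," *STOC*, 2012.

[9] M. Kapralov, "Sample efficient estimation and recovery in sparse FFT via isolation on average," *FOCS*, 2017.

[10] S. Pawar and K. Ramchandran, "R-FFAST: A robust sub-linear time algorithm for computing a sparse DFT," *IEEE Trans. Inf. Theory*, 2018.

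[11] M. Cheraghchi and J. Lyu, "A nonadaptive sparse Fourier transform in every dimension," arXiv:2611.25334.

[12] W. Burstein, A. Iosevich and B. Krause, "Fourier ratio and restricted isometry via entropic descent," arXiv:2609.22568.

[13] J. Scarlett and V. Cevher, "Limits on support recovery with probabilistic models: An information-theoretic framework," *IEEE Trans. Inf. Theory*, 2017.

[14] G. Reeves, J. Xu and I. Zadik, "The all-or-nothing phenomenon in sparse linear regression," *COLT*, 2019.

[15] D. Gamarnik and I. Zadik, "Sparse high-dimensional linear regression. Estimating squared error and a phase transition," *Ann. Statist.*, 2022.

[16] Y. Jin, Y.-H. Kim and B. D. Rao, "Limits on support recovery of sparse signals via multiple-access communication techniques," *IEEE Trans. Inf. Theory*, 2011.

[17] G. D. Forney, *Concatenated Codes*, MIT Press, 1966.

[18] V. K. Amalladinne, J.-F. Chamberland and K. R. Narayanan, "A coded compressed sensing scheme for unsourced multiple access," *IEEE Trans. Inf. Theory*, 2020.

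[19] A. K. Lenstra, H. W. Lenstra and L. Lovász, "Factoring polynomials with rational coefficients," *Math. Ann.*, 1982.

[20] A. M. Frieze, "On the Lagarias-Odlyzko algorithm for the subset sum problem," *SIAM J. Comput.*, 1986.

[21] D. Gamarnik, E. C. Kızıldağ and I. Zadik, "Inference in high-dimensional linear regression via lattice basis reduction and integer relation detection," *IEEE Trans. Inf. Theory*, 2021.

[22] S. Pohlig and M. Hellman, "An improved algorithm for computing logarithms over GF(p) and its cryptographic significance," *IEEE Trans. Inf. Theory*, 1978.

[23] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, 1963.
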